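# A short proof that measure density implies game regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heino proved that a boundary point satisfying a measure density condition is game regular for tug-of-war with noise when $2<p<\infty$. We give a short elementary proof. Player 1 aims at a target near the boundary point, and Fubini's theorem shows that some target is good. This removes all estimates for the density of the accumulated noise. The same proof works under a strictly weaker hypothesis.

## 1. The result

Let $n\ge1$, $2<p<\infty$ and $\alpha=\frac{p-2}{p+n}$, and let $\Omega\subset\mathbb R^n$ be bounded and open. Balls are open, $B_r=B_r(0)$, and $|A|$ is the Lebesgue measure of a set $A$.

We consider the tug-of-war with noise of Manfredi, Parviainen and Rossi [MPR], as formulated in [H]. A token starts at $x_0$, and a step size $\varepsilon>0$ is fixed. At each turn, independently of the past:

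- with probability $\alpha/2$, Player 1 moves the token by a vector of her choice in $B_\varepsilon$;
- with probability $\alpha/2$, Player 2 moves it by a vector of his choice in $B_\varepsilon$;
- with probability $1-\alpha$, it moves by a uniformly distributed *noise* vector in $B_\varepsilon$.

A strategy chooses the moves as Borel functions of the history, which records the positions $x_k$ and the type of each turn. The game ends at $\tau=\inf\{k:x_k\notin\Omega\}$.

A point $y\in\partial\Omega$ is **game regular** if for all $\delta,\eta>0$ there are $\delta_0,\varepsilon_0>0$ with the following property. Whenever $\varepsilon<\varepsilon_0$ and $x_0\in B_{\delta_0}(y)$, Player 1 has a strategy such that, against every strategy of Player 2,
$$
\mathbb P\big(\tau<\infty,\ x_\tau\in B_\delta(y)\big)\ge1-\eta .
$$
Write
$$
D(r)=\frac{|B_r(y)\setminus\Omega|}{|B_r(y)|}.
$$

**Theorem.** *If $\sum_{j\ge1}D(10^{-j})=\infty$, then $y$ is game regular. In particular, $y$ is game regular if it satisfies the measure density condition $\inf_{r>0}D(r)>0$.*

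### Previous work

The second assertion is the main theorem of Heino [H]. For other versions of the game, game regularity was proved under an exterior cone condition by Peres and Sheffield [PS], and under an exterior corkscrew condition by Lewicka [L]. Both conditions are stronger than measure density. Peres and Sheffield also showed that every boundary point is game regular for their game when $p>n$.

Heino's is the only direct proof of his theorem that I know. It uses the cancellation strategy of Luiro, Parviainen and Saksman [LPS] to bring the token to $y$ plus the accumulated noise. It must then show that this random point has a fair chance of lying outside $\Omega$. The proof requires:

1. an exit estimate for the "cylinder walk", quoted from [LPS];
2. upper and lower bounds for the number of noise steps, obtained from Hoeffding's inequality, the reflection principle and the Berry–Esseen theorem;
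3. a pointwise lower bound for the density of a sum of uniform vectors, obtained from Fourier inversion, the product formula for Bessel functions and bounds for their zeros.

Related hitting estimates, for a broad class of processes, are part of the discrete Krylov–Safonov theory of Arroyo, Blanc and Parviainen [ABP]. They rest on discrete versions of the Alexandrov–Bakelman–Pucci estimate and the Calderón–Zygmund decomposition.

### What is new

The new idea is to **average over the point at which Player 1 aims**. She can bring the token to $\xi$ plus the accumulated noise for any nearby target $\xi$, and the noise does not depend on $\xi$. One application of Fubini's theorem then replaces items 2 and 3. A short symmetry argument replaces item 1. At no extra cost, the proof gives the series condition in the theorem, which allows the complement to have density zero at $y$.

Two ideas are borrowed. Separating the noise from the players' moves and cancelling the latter comes from [LPS]; Step 1 below does this with a one-line rule. Repeating the attempt in concentric balls comes from [PS] and is also used in [H].

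No result from these papers is used. Besides Fubini's theorem, we need the one-dimensional central limit theorem, the strong Markov property of i.i.d. sequences, and Kolmogorov's inequality
$$
\mathbb P\Big(\max_{k\le N}|X_1+\dots+X_k|\ge r\Big)\le r^{-2}\sum_{k\le N}\mathbb E|X_k|^2
$$
for independent mean-zero random vectors $X_k$.

## 2. The proof

Assume $y=0$. We let the token keep moving after time $\tau$, with Player 2 then always choosing the zero vector. This changes neither $\tau$ nor $x_\tau$.

Record turn $k$ as a pair $(s_k,w_k)$. It equals $(1,0)$ if Player 1 moves, $(-1,0)$ if Player 2 moves, and $(0,w)$ if the noise vector $w$ is added. These pairs form an i.i.d. sequence that does not depend on the strategies or on $x_0$. The sums
$$
S_k=s_1+\dots+s_k,\qquad W_k=w_1+\dots+w_k
$$
are the lead of Player 1 and the accumulated noise. Both can be read from the history.

**Lemma (one round).** *There are $\theta,L>0$, depending only on $n$ and $p$, such that the following holds whenever $r\ge L\varepsilon$. There exist an a.s. finite stopping time $T$ of the sequence $(s_k,w_k)$, an event $H$ determined by $(s_k,w_k)_{k\le T}$ with $\mathbb P(H)\ge\theta D(r)$, and a strategy for Player 1 such that, for every $x_0\in B_r$ and whatever Player 2 does:*

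*(a) $x_k\in B_{10r}$ for all $k\le T$;*

*(b) $x_T\notin\Omega$ on $H$.*

*Proof.* Suppose $r\ge3\varepsilon$, and put
$$
M=\lceil 3r/\varepsilon\rceil,\qquad T=\min\{k:\ |S_k|=M\ \text{ or }\ |W_k|\ge r\},\qquad G=\{S_T=M\}.
$$
The time $T$ is a.s. finite, because Player 1 eventually gets $2M$ turns in a row. Only one of $S$ and $W$ changes at each turn, so $|W_T|<r$ on $G$.

**Step 1: aiming at a target.** Fix $\xi\in B_{2r}$ and set
$$
z_k=x_k-W_k-\xi,\qquad h_k=M-S_k .
$$
For $k<T$ we have $h_k\ge1$. If Player 1 gets turn $k+1$, she moves the token by $-z_k/h_k$. We claim that
$$
z_k\in h_kB_\varepsilon\qquad\text{for all }k\le T, \tag{1}
$$
where $0B_\varepsilon=\{0\}$. This holds for $k=0$, since $|z_0|<3r\le M\varepsilon$. Suppose it holds for some $k<T$. Then her move is legal, and each kind of turn preserves (1):

- her move lowers $h$ by one and multiplies $z$ by $(h_k-1)/h_k$;
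- his move raises $h$ by one and adds a vector of $B_\varepsilon$ to $z$;
- noise changes neither $h$ nor $z$.

This proves (1). For $k\le T$ we have $h_k\le2M$ and $|W_k|<r+\varepsilon$, so
$$
|x_k|\le|\xi|+|z_k|+|W_k|<2r+2M\varepsilon+r+\varepsilon\le9r+3\varepsilon\le10r .
$$
This is (a). On $G$ we have $h_T=0$, so (1) gives
$$
x_T=\xi+W_T\qquad\text{on }G. \tag{2}
$$

**Step 2: choosing the target.** Let $A=B_r\setminus\Omega$ and $H_\xi=G\cap\{\xi+W_T\in A\}$. Neither $G$ nor $W_T$ depends on $\xi$, and $A-W_T\subset B_{2r}$ on $G$. By Fubini's theorem,
$$
\frac1{|B_{2r}|}\int_{B_{2r}}\mathbb P(H_\xi)\,d\xi
=\frac{\mathbb E\big[\mathbf 1_G\,|A-W_T|\big]}{|B_{2r}|}
=2^{-n}\,\mathbb P(G)\,D(r).
$$
Hence some $\xi\in B_{2r}$ satisfies $\mathbb P(H_\xi)\ge2^{-n}\mathbb P(G)D(r)$. Use this target and put $H=H_\xi$. Then (b) follows from (2).

**Step 3: bounding $\mathbb P(G)$ from below.** Let $N=\lfloor r^2/(2\varepsilon^2)\rfloor$. Conditionally on the whole sequence $(s_k)$, the $w_k$ are independent, have mean zero, and have length less than $\varepsilon$. By Kolmogorov's inequality, the event $\max_{k\le N}|W_k|<r$ therefore has conditional probability at least $1/2$.

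Replacing $S$ by $-S$ changes neither $T$ nor the law of $(S,W)$. Thus
$$
2\,\mathbb P(G)=\mathbb P(|S_T|=M)\ge\mathbb P\Big(|S_N|\ge M,\ \max_{k\le N}|W_k|<r\Big)\ge\tfrac12\,\mathbb P(|S_N|\ge M).
$$
The $s_k$ have mean zero and variance $\alpha$. By the central limit theorem, as $r/\varepsilon\to\infty$,
$$
\mathbb P(|S_N|\ge M)\longrightarrow q:=\mathbb P\big(|Z|\ge\sqrt{18/\alpha}\big)>0,
$$
where $Z$ is standard normal. So there is $L=L(\alpha)\ge3$ such that $\mathbb P(G)\ge q/8$ whenever $r\ge L\varepsilon$. Take $\theta=2^{-n-3}q$. ∎

*Proof of the theorem.* Given $\delta,\eta>0$, choose positive integers $a\le b$ with
$$
10^{1-a}\le\delta,\qquad \theta\sum_{j=a}^bD(10^{-j})\ge\log\frac1\eta .
$$
Put $\delta_0=10^{-b}$ and $\varepsilon_0=\delta_0/L$, and let $x_0\in B_{\delta_0}$ and $\varepsilon<\varepsilon_0$.

Player 1 plays consecutive rounds of the lemma with $r=10^{-b},10^{-b+1},\dots,10^{-a}$, resetting $S$ and $W$ to zero at the start of each round. The targets are fixed in advance, so her moves are Borel functions of the history. On histories that cannot arise under this rule, she chooses the zero vector.

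By (a), each round starts in the ball that the lemma requires, and the token stays in $B_\delta$ throughout all the rounds. By (b), if the event $H$ occurs in some round, then the game has ended by the end of that round. In that case $x_\tau\in B_\delta$.

The events $H$ of the different rounds are independent, by the strong Markov property of the i.i.d. sequence $(s_k,w_k)$. The probability that none of them occurs is therefore at most
$$
\prod_{j=a}^b\big(1-\theta D(10^{-j})\big)\le\exp\Big(-\theta\sum_{j=a}^bD(10^{-j})\Big)\le\eta . \qquad\blacksquare
$$

## 3. Remarks

**The hypothesis is strictly weaker than measure density.** If $10^{-j-1}\le r\le10^{-j}$, then $D(10^{-j})\ge10^{-n}D(r)$. So $\limsup_{r\to0}D(r)>0$ already suffices.

The theorem also covers some points of density zero. For $n\ge2$, let $\Omega$ be $B_{1/2}$ minus the closure of the cusp
$$
\big\{(u,v)\in(0,1)\times\mathbb R^{n-1}:\ |v|^{n-1}\le u^{n-1}/\log(1/u)\big\}.
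$$
At $y=0$, the density $D(r)$ is comparable to $1/\log(1/r)$ for small $r$. It tends to zero, but the series diverges.

**A rate.** Suppose $D(r)\ge c>0$ for $r\le\delta$. Let $m$ be the largest integer with $10^{-m}\delta\ge|x_0-y|+L\varepsilon$. If $m\ge1$, play the rounds with radii $10^{-m}\delta,\dots,10^{-1}\delta$. The game then ends in $B_\delta(y)$ except with probability at most
$$
e^{-\theta cm}\le\Big(\frac{10\,(|x_0-y|+L\varepsilon)}{\delta}\Big)^{\gamma},\qquad\gamma=\frac{\theta c}{\log10}.
$$
If $m\le0$, the right side is at least $1$, so the bound holds trivially.

**Other noise.** The proof never uses that the noise is uniform. It applies unchanged, with the same constants, to any fixed mean-zero distribution on $B_\varepsilon$, including discrete and degenerate ones. Like [H], it does need $p>2$ and noise that is independent of the players' choices.
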